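# A short proof of the multivariate central limit theorem for critical points of Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azaïs, Dalmao and Delmas proved a joint central limit theorem for the numbers of critical points of each index of a stationary Gaussian field above a level. They showed that the limit is non-degenerate for isotropic fields whose spectral density is positive near the origin. We give a short, self-contained proof of their theorem, with no Wiener chaos, fourth moment theorem, Morse theory or random matrix theory. Non-degeneracy is reduced to listing the critical points of $\cos t_1+\dots+\cos t_d$. A variant of this last step shows that neither isotropy nor the spectral condition is needed.

## 1. Introduction

### The theorem

Let $X$ be a real random field on $\mathbb R^d$, $d\ge1$, with gradient $X'$ and Hessian $X''$. Put $r(t)=\mathbb E[X(0)X(t)]$ and $M(v,B)=\#\{t\in B:X'(t)=v\}$. The hypotheses of [ADD] are the following.

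* **(A1)** $X$ is centered, stationary and Gaussian, with $C^2$ paths, and $X'(0)$ is non-degenerate.
* **(A2)** For all sufficiently small Borel sets $B$, the function $v\mapsto\mathbb E[M(v,B)^2]$ is finite and continuous at $0$.
* **(A3)** The function $\Psi(t)=\max_{|\beta|\le4}|\partial^\beta r(t)|$ is integrable and tends to $0$ at infinity.
* **(A4)** $X$ is isotropic, and its spectral density is positive near $0$.

Fix $u\in\mathbb R\cup\{-\infty\}$ and $\alpha=(\alpha_0,\dots,\alpha_d)\in\mathbb R^{d+1}$. Write $\operatorname{ind}H$ for the number of negative eigenvalues of $H$, $|B|$ for the volume of $B$, and $Q_T=[-T,T]^d$. Set

$$
N(B)=\sum_{t\in B:\ X'(t)=0,\ X(t)>u}\alpha_{\operatorname{ind}X''(t)},
\qquad
Z_T=\frac{N(Q_T)-\mathbb EN(Q_T)}{|Q_T|^{1/2}} .
$$

**Theorem 1** (Azaïs–Dalmao–Delmas). *Assume (A1)–(A3), and let $T\to\infty$.*

1. *$\operatorname{Var}Z_T$ converges to a finite limit $V$.*
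2. *$Z_T$ converges in law to $\mathcal N(0,V)$.*
3. *If $u=-\infty$ and $\alpha_k=(-1)^k$, then $V=0$.*
4. *If (A4) holds, $u\in\mathbb R$ and $\alpha\ne0$, then $V>0$.*

By the Cramér–Wold device, this is a joint limit theorem for the $d+1$ counts.

### Previous work

For isotropic fields, Estrade and León [EL] treated the Euler characteristic of an excursion set, and Nicolaescu [N] treated the total number of critical points. The proof of Theorem 1 in [ADD] follows their method for parts 1 and 2: chaos expansion, Arcones' inequality and the fourth moment theorem. Part 3 uses Morse theory on the faces of the cube. Part 4 uses a spectral formula for the variance of every chaos, a reduction of certain Hermite coefficients to GOE eigenvalue integrals, and the asymptotics of those integrals.

Several later papers are related.

* Gass [G] proves positivity of the limiting variance of the total count without isotropy, using the second chaos.
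* Ancona, Gass, Letendre and Stecconi [AGLS] prove the CLT for the total count of a $C^\infty$ field by estimating all its cumulants.
* Chevallier, Coeurjolly and Waagepetersen [CCW] treat linear and bilinear statistics of the critical points of isotropic fields by chaos expansions.
* The papers [BMM, HL, M] treat topological functionals, under other hypotheses, by martingale methods or quasi-association.

I know of no proof of the whole of Theorem 1 other than that of [ADD].

### What is new

The main new idea concerns part 4. If $V=0$, then by Cauchy–Schwarz, adding a periodic function $\lambda h$ to $X$ cannot change the mean density of $N$. Letting $\lambda\to\infty$ shows that the deterministic function $h$ has this same density of weighted critical points. A sum of cosines then forces $\alpha=0$.

For parts 1 and 2, we approximate $N$ by the integral of a polynomial in $(X,X',X'')$. The error is controlled by the mean value theorem applied to a Gaussian density, and no coefficient of the polynomial is computed. Part 3 is one integration by parts.

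The method also gives the following strengthening, which appears to be new.

**Theorem 2.** *Part 4 of Theorem 1 holds without (A4).*

Sections 2–4 prove Theorem 1. Section 5 is needed only for Theorem 2.

Several ingredients are classical. Section 2 combines Kac's counting formula, a Bulinskaya-type argument (compare [AAL]) and a second-moment argument from [EL]. The splitting into near and far cubes also appears in [EL]. The treatment of polynomials by diagrams goes back to Breuer and Major [BM]. Lemma 5 is a form of the Hammersley–Chapman–Robbins inequality [CR], and shifts of the level are used to bound variances from below in [BMM].

We quote only textbook facts: the area formula, the density of polynomials in Gaussian $L^2$, the method of moments, Wick's formula for cumulants, Piola's identity and the Gaussian shift formula. The last three are stated where they are used.

### Notation

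We may assume $|\alpha_k|\le1$. A *box* is a bounded product of intervals. For a $C^2$ function $h$ write $Jh=(h,h',h'')$, and put $Y=JX$. The covariance between a coordinate of $Y(t)$ and a coordinate of $Y(s)$ is at most $\Psi(t-s)$ in modulus. The function $\Psi$ is even and bounded.

By (A3), $r(t)=\int e^{i\omega\cdot t}f(\omega)\,d\omega$ with $f\ge0$ continuous and even. The set $U=\{f>0\}$ is open and non-empty. A non-zero polynomial cannot vanish on $U$, so for real coefficients $c_\beta$ that are not all zero,

$$
\operatorname{Var}\sum_{|\beta|\le2}c_\beta\partial^\beta X(0)=\int\Big|\sum_\beta c_\beta(i\omega)^\beta\Big|^2f(\omega)\,d\omega>0 .
$$

Hence $Y(0)$ has a density $p$. Let $p_1$ be the density of $X'(0)$. Since $r$ is even, $X'(0)$ is independent of $(X(0),X''(0))$.

Dominated convergence gives, for $\varphi\in L^1(\mathbb R^d)$,

$$
\frac1{|Q_T|}\int_{Q_T}\int_{Q_T}\varphi(t-s)\,dt\,ds\longrightarrow\int\varphi . \tag{1}
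$$

## 2. Kac's approximation

**Lemma 1.** *Let $h$ be $C^2$ and $B$ compact. Suppose that the critical points $z$ of $h$ in $B$ are non-degenerate and interior to $B$. Let $\kappa$ be a probability density on $\mathbb R^d$ with $\kappa(v)=o(|v|^{-d})$ at infinity. Let $w_\lambda$ be uniformly bounded measurable functions on $B$ such that, for each $z$, $w_\lambda(t)\to c_z|\det h''(z)|$ as $(\lambda,t)\to(\infty,z)$. Then*

$$
\int_B\lambda^d\kappa(\lambda h'(t))\,w_\lambda(t)\,dt\longrightarrow\sum_z c_z\qquad(\lambda\to\infty).
$$

*Proof.* There are finitely many $z$. Choose disjoint open neighbourhoods of them on which $h'$ is a diffeomorphism and $|\det h''|$ is bounded below. Elsewhere in $B$, $|h'|$ is bounded below, so the integrand tends to $0$ uniformly. On the neighbourhood of $z$, substitute $v=\lambda h'(t)$. Dominated convergence gives the limit $c_z\int\kappa=c_z$. ∎

Let $\delta_n$ be the uniform probability density on the ball $\{|v|<1/n\}$. Define

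$$
w(x,H)=\alpha_{\operatorname{ind}H}\,|\det H|\,\mathbf 1_{x>u},\qquad
F_n(x,v,H)=\delta_n(v)\,w(x,H).
$$

For $G\in L^2(p)$ put $S(G,B)=\int_BG(Y(t))\,dt$, so that $\|S(G,B)\|_2\le|B|\,\|G\|_{L^2(p)}$.

**Lemma 2.** *For every box $B$, $S(F_n,B)\to N(B)$ in $L^2$.*

*Proof.* Let $\Phi:\mathbb R^k\to\mathbb R^m$ be a $C^1$ random field whose values have uniformly bounded densities. Fix an open ball $O$, and let $A_n=|\{t\in O:|\Phi(t)|<1/n\}|$. Then $\mathbb E[n^mA_n]$ is bounded, so $\liminf n^mA_n<\infty$ almost surely by Fatou's lemma. If $\Phi(z)=0$ with $z\in O$, the substitution $t=z+s/n$ and Fatou's lemma give

$$
\liminf n^kA_n\ge|\{s:|\Phi'(z)s|<1\}| .
$$

The right side is positive, and it is infinite if $\Phi'(z)$ has a kernel. So almost surely $\Phi$ has no zero if $m>k$, and no degenerate zero if $m=k$.

Apply this to $X'$, to $(X-u,X')$ when $u$ is finite, and to $X'$ restricted to the hyperplanes bounding $B$. Almost surely, no critical point of $X$ is degenerate, has value $u$, or lies on $\partial B$. Lemma 1 therefore gives, almost surely, $S(F_n,B)\to N(B)$ and

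$$
M_n:=\int_B\delta_n(X')\,|\det X''|\,dt\longrightarrow M(0,B).
$$

By additivity we may take $B$ small enough for (A2). The area formula says that $M_n=\int\delta_n(v)M(v,B)\,dv$. By Jensen's inequality and (A2),

$$
\limsup\mathbb EM_n^2\le\mathbb E[M(0,B)^2]<\infty .
$$

By the lemmas of Fatou and Scheffé, $M_n^2$ converges in $L^1$, so it is uniformly integrable. Since $|S(F_n,B)|\le M_n$, the lemma follows. ∎

## 3. Proof of parts 1–3

### Reduction to polynomials

Put $\|G\|_*=\int|G|\,p^{2/3}$. By Cauchy–Schwarz, $\|G\|_*\le C\|G\|_{L^2(p)}$. The advantage of this norm is that $\sup_n\|F_n\|_*<\infty$, because $\int\delta_n=1$ and $w$ has polynomial growth.

**Lemma 3.** *There are $A_0$ and $C$ such that, for $|t|\ge A_0$ and $G\in L^2(p)$,*

$$
|\operatorname{Cov}(G(Y(0)),G(Y(t)))|\le C\,\Psi(t)\,\|G\|_*^2 .
$$

*Proof.* Use linear coordinates in which $Y(0)$ is standard. Then $(Y(0),Y(t))$ has covariance matrix $\left(\begin{smallmatrix}I&\Gamma\\ \Gamma^\top&I\end{smallmatrix}\right)$, where the operator norm of $\Gamma$ is at most $C\Psi(t)$. This is at most $1/4$ for large $|t|$.

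Whenever $\|\Gamma\|\le1/4$, the eigenvalues of this matrix lie in $[3/4,5/4]$. The corresponding Gaussian density $p_\Gamma$ therefore satisfies

$$
|\nabla_\Gamma\, p_\Gamma(y,z)|\le C(1+|y|^2+|z|^2)\,e^{-\frac25(|y|^2+|z|^2)}\le C'p(y)^{2/3}p(z)^{2/3}.
$$

By the mean value theorem between $0$ and $\Gamma$,

$$
|p_\Gamma(y,z)-p(y)p(z)|\le C\,\Psi(t)\,p(y)^{2/3}p(z)^{2/3}.
$$

Integrate against $|G(y)G(z)|$. ∎

Choose any polynomials $P_n$ with $\|P_n-F_n\|_{L^2(p)}\le1/n$. Then $\sup_n\|P_n\|_*<\infty$, and by Lemma 2,

$$
R_n(B):=N(B)-S(P_n,B)\longrightarrow0\quad\text{in }L^2\text{ for every box }B .
$$

**Lemma 4.** *The quantity $e_n^2:=\limsup_{T\to\infty}|Q_T|^{-1}\operatorname{Var}R_n(Q_T)$ tends to $0$ as $n\to\infty$.*

*Proof.* We have $R_n(B)=\lim_mS(P_m-P_n,B)$ in $L^2$. So for boxes $B,B'$ at distance at least $A_0$, Lemma 3 gives

$$
|\operatorname{Cov}(R_n(B),R_n(B'))|\le C\int_B\int_{B'}\Psi(t-s)\,dt\,ds, \tag{2}
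$$

with $C$ independent of $n$.

Cut $Q_T$ into boxes $B_i$ along the integer grid, and fix $A\ge A_0$. For pairs of boxes at distance at least $A$, use (2). Each box belongs to at most $C_A$ of the remaining pairs, and for these we bound the covariance by the mean of the two variances. This gives

$$
\operatorname{Var}R_n(Q_T)\le C_A\sum_i\operatorname{Var}R_n(B_i)+C|Q_T|\int_{|t|\ge A}\Psi .
$$

All but $O(T^{d-1})$ of the $B_i$ are translates of $\Delta=[0,1)^d$. The others satisfy $\|R_n(B_i)\|_2\le\|M(0,\Delta)\|_2+\|P_n\|_{L^2(p)}$, a finite bound independent of $T$. Hence

$$
e_n^2\le C_A\operatorname{Var}R_n(\Delta)+C\int_{|t|\ge A}\Psi .
$$

Let $n\to\infty$, and then $A\to\infty$. ∎

### Parts 1 and 2

Wick's formula for cumulants [PT] expresses the joint cumulant of $m$ monomials in centered jointly Gaussian variables. It is the sum, over the pairings of their factors that connect all $m$ monomials, of the product of the covariances of the pairs.

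A connected graph contains a spanning tree, and $\Psi$ is bounded. So for $m\ge2$ and fixed polynomials $G_1,\dots,G_m$,

$$
\big|\operatorname{cum}\big(G_1(Y(t_1)),\dots,G_m(Y(t_m))\big)\big|\le C\sum_{\tau}\prod_{\{i,j\}\in\tau}\Psi(t_i-t_j), \tag{3}
$$

where $\tau$ runs over the trees on $\{1,\dots,m\}$. Integrating out one leaf at a time shows that the $m$-th cumulant of $S(P_n,Q_T)$ is $O(|Q_T|)$ for fixed $m$ and $n$.

Let $Z_{n,T}=|Q_T|^{-1/2}\big(S(P_n,Q_T)-\mathbb ES(P_n,Q_T)\big)$. As $T\to\infty$, its cumulants of order $m\ge3$ tend to $0$. By (1) and (3), its variance tends to

$$
\sigma_n^2=\int\operatorname{Cov}\big(P_n(Y(0)),P_n(Y(t))\big)\,dt .
$$

By the method of moments, $Z_{n,T}\to\mathcal N(0,\sigma_n^2)$ in law.

By Lemma 4, $\limsup_T\|Z_T-Z_{n,T}\|_2=e_n\to0$. The upper and lower limits of $\|Z_T\|_2$ both lie within $e_n$ of $\sigma_n$. They therefore have a common finite value $\sqrt V$, and $\sigma_n^2\to V$. Finally, for real $\theta$,

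$$
\limsup_{T\to\infty}\big|\mathbb Ee^{i\theta Z_T}-e^{-\theta^2\sigma_n^2/2}\big|\le|\theta|\,e_n .
$$

Letting $n\to\infty$ proves parts 1 and 2. ∎

### Part 3

Here $F_n=\delta_n(v)\det H$. Since $X'(0)$ and $X''(0)$ are independent, we may take $P_n=q(v)\det H$, with $q$ a polynomial close to $\delta_n$ in $L^2(p_1)$. It suffices to show that $\sigma_n=0$.

Choose a polynomial $\tilde q$ with $\partial_1\tilde q=q$. Let $K(x,v,H)$ be $\tilde q(v)$ times the first row of the cofactor matrix of $H$ (this row is $1$ if $d=1$). Piola's identity [E, §8.1] says that the rows of the cofactor matrix of the Jacobian of a smooth map are divergence-free. Together with the cofactor expansion of the determinant, it gives

$$
\operatorname{div}K(Jh)=q(h')\det h''=P_n(Jh)
$$

for smooth $h$. By approximation, this holds in the sense of distributions for $h\in C^2$. So for $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi(0)=1$,

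$$
\int\chi(\varepsilon t)\,P_n(Y(t))\,dt=-\varepsilon\int\chi'(\varepsilon t)\cdot K(Y(t))\,dt .
$$

Take the covariance of each side with $P_n(Y(0))$, and let $\varepsilon\to0$. By (3) with $m=2$, the left side tends to $\sigma_n^2$ and the right side is $O(\varepsilon\|\Psi\|_1)$. Hence $\sigma_n=0$, and $V=0$. ∎

## 4. Proof of part 4

From now on $u\in\mathbb R$. Define

$$
L(x,v,H)=p_1(v)\;\mathbb E\,w\big(X(0)+x,\,X''(0)+H\big),\qquad\rho=L(0).
$$

The second factor is the convolution of a function of polynomial growth with a Gaussian density. So $L$ is smooth, and in particular Lipschitz on bounded sets. By independence, $\mathbb EF_n(Y(0)+a)\to L(a)$, boundedly for $a$ in bounded sets.

The next two lemmas do not use (A4).

**Lemma 5.** *Suppose $V=0$. For every bounded, measurable, compactly supported $g:\mathbb R^d\to\mathbb R$,*

$$
\int\big[L\big((Jr*g)(t)\big)-\rho\big]\,dt=0 .
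$$

*Proof.* By (A3), $a=Jr*g$ is bounded and integrable, so $L(a)-\rho$ is integrable. The stationary Gaussian field $\xi_s=\int g(z)X(s+z)\,dz$ has a bounded integrable covariance function $c$, and $\operatorname{Cov}(Y(t),\xi_s)=a(t-s)$.

Put $D_s=\exp(\xi_s-c(0)/2)$, which has mean $1$. Then $\operatorname{Cov}(D_s,D_0)=e^{c(s)}-1$ is integrable, so

$$
\operatorname{Var}\int_{Q_T}D_s\,ds=O(|Q_T|). \tag{4}
$$

The Gaussian shift formula, obtained by completing the square, says that $\mathbb E[G(Y(t))D_s]=\mathbb E\,G(Y(t)+a(t-s))$. Take $G=F_n$, integrate over $t\in Q_T$, and let $n\to\infty$ using Lemma 2:

$$
\mathbb E[N(Q_T)D_s]=\int_{Q_T}L(a(t-s))\,dt .
$$

The case $g=0$ gives $\mathbb EN(Q_T)=\rho|Q_T|$. Hence, by (1),

$$
\frac1{|Q_T|}\operatorname{Cov}\Big(N(Q_T),\int_{Q_T}D_s\,ds\Big)\longrightarrow\int[L(a(t))-\rho]\,dt .
$$

By Cauchy–Schwarz, (4) and $V=0$, the left side tends to $0$. ∎

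**Lemma 6.** *Suppose $V=0$. Let $h$ be a real trigonometric polynomial with frequencies in $U$, periodic under a lattice with fundamental parallelepiped $B$. Suppose that its critical points are non-degenerate and have non-zero values. Then*

$$
\sum_{z\in B:\ h'(z)=0,\ h(z)>0}\alpha_{\operatorname{ind}h''(z)}=\rho\,|B| ,
$$

*where the points $z$ are counted modulo the lattice.*

*Proof.* Fix $\lambda\ge1$. Convolution with $r$ multiplies $e^{i\omega\cdot t}$ by $(2\pi)^df(\omega)$. So $\lambda h=r*g$ for a real trigonometric polynomial $g$, and $\lambda Jh=Jr*g$. By dominated convergence,

$$
\big\|Jr*(g\mathbf 1_{Q_T})-\mathbf 1_{Q_T}\lambda Jh\big\|_{L^1}\le\|g\|_\infty\int|Jr(z)|\;\big|Q_T\,\triangle\,(Q_T+z)\big|\,dz=o(|Q_T|).
$$

The two functions on the left are bounded uniformly in $T$, and $L$ is Lipschitz on bounded sets. Lemma 5, applied to $g\mathbf 1_{Q_T}$, therefore gives $\int_{Q_T}[L(\lambda Jh)-\rho]=o(|Q_T|)$. By periodicity,

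$$
\int_BL(\lambda Jh(t))\,dt=\rho\,|B|\qquad\text{for every }\lambda\ge1. \tag{5}
$$

Translate $B$ so that no critical point of $h$ lies on its boundary. By the definition of $L$, we have $L(\lambda Jh(t))=\lambda^dp_1(\lambda h'(t))\,w_\lambda(t)$, where

$$
w_\lambda(t)=\mathbb E\Big[\alpha_{\operatorname{ind}H}\,|\det H|\;\mathbf 1_{\{h(t)+(X(0)-u)/\lambda>0\}}\Big],\qquad H=h''(t)+X''(0)/\lambda .
$$

These functions are uniformly bounded. If $z$ is a critical point of $h$ and $(\lambda,t)\to(\infty,z)$, dominated convergence gives

$$
w_\lambda(t)\to\alpha_{\operatorname{ind}h''(z)}\,|\det h''(z)|\,\mathbf 1_{h(z)>0}.
$$

Now let $\lambda\to\infty$ in (5), using Lemma 1 with $\kappa=p_1$. ∎

**Proof of part 4.** Suppose $V=0$. By (A4), $U$ contains a neighbourhood of $0$. Fix $\varepsilon>0$ so small that the functions

$$
h_j(t)=\sum_{i=1}^d\cos(\varepsilon t_i)+d+1-2j,\qquad j=0,1,\dots,d+1,
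$$

have their frequencies in $U$. In one period, the critical points of $h_j$ are the points with every $\varepsilon t_i\in\{0,\pi\}$, and they are non-degenerate. The $\binom dk$ points with exactly $k$ zero coordinates have index $k$ and value $2(k-j)+1$. This value is never zero, and it is positive exactly when $k\ge j$. Lemma 6 gives

$$
\sum_{k=j}^d\binom dk\alpha_k=\rho\,(2\pi/\varepsilon)^d,\qquad j=0,1,\dots,d+1 .
$$

Subtracting consecutive equations gives $\alpha=0$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Isotropy was not used above. To remove the spectral condition as well, we need test functions whose frequencies lie in an arbitrary non-empty symmetric open set $U$.

Suppose $V=0$. Choose a basis $\omega_1,\dots,\omega_d$ of $\mathbb R^d$ in $U$, and an integer $m\ge1$ with $(1+1/m)\omega_1\in U$. Use the linear coordinates $\theta_1=\omega_1\cdot t/m$ and $\theta_i=\omega_i\cdot t$ for $i\ge2$, each taken modulo $2\pi$. Put

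$$
\varphi_b(\theta)=b\cos m\theta-\cos(m+1)\theta .
$$

The function $\varphi_1(\theta)=2\sin((m+\tfrac12)\theta)\sin(\theta/2)$ has $2m+1$ distinct zeros on the circle. It has a local minimum at $0$, and a critical point with non-zero value between any two consecutive zeros. This gives $2m+2$ distinct zeros of $\varphi_1'$. Since $\varphi_1'$ has degree $m+1$, these are all its zeros, and they are simple.

Consequently, for $b$ near $1$, the function $\varphi_b$ has exactly $2m+2$ critical points, all non-degenerate. One is the local minimum at $0$, with value $b-1$. The others keep their indices and the signs of their values, and these values stay bounded away from $0$.

For small $\eta>0$, a sign $s\in\{1,-1\}$ and $j=0,\dots,d$, define

$$
h_j=s\,\varphi_{b_j}(\theta_1)+\eta\sum_{i=2}^d\cos\theta_i,\qquad b_j=1+s\eta(d-2j).
$$

These functions have frequencies in $U$, a common period lattice, and non-degenerate critical points. The critical points are of two kinds.

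* Those with $\theta_1\ne0$ have non-zero values when $\eta$ is small. Their contribution to the sum in Lemma 6 does not depend on $j$.
* Those with $\theta_1=0$ have $\theta_2,\dots,\theta_d\in\{0,\pi\}$. The $\binom{d-1}k$ points at which exactly $k$ of $\theta_2,\dots,\theta_d$ vanish have value $\eta\,(2(k-j)+1)$. Their index is $k$ if $s=1$, and $k+1$ if $s=-1$.

By Lemma 6, neither of the sums

$$
\sum_{k=j}^{d-1}\binom{d-1}k\alpha_k,\qquad\sum_{k=j}^{d-1}\binom{d-1}k\alpha_{k+1}
$$

depends on $j\in\{0,\dots,d\}$. Taking differences gives $\alpha=0$. ∎
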